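\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}

\title{Constant-Factor Universally Truthful Mechanisms for\\
Combinatorial and Spectrum Auctions with Small Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

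\begin{document}

\maketitle

\begin{abstract}
  We consider combinatorial auctions in which every bidder wants at
  most $d$ of the $m$ items and has arbitrary private values for such
  bundles. For constant $d$, the LP-based framework of Lavi and Swamy
  gives a constant-factor approximation of the social welfare, but the
  mechanism is truthful only in expectation. For universally truthful
  mechanisms, Krysta and V\"ocking obtained a factor of $O(d \log m)$.

  We give a universally truthful polynomial-time mechanism whose
  approximation factor depends only on $d$. The factor is $d^{O(d)}$,
  and it drops to $O(d^2)$ if each item has at least $d$ copies. The
  mechanism posts item prices to one bidder after the other. It needs
  no prior information on the values and works online when the bidders
  arrive in random order.

  As a consequence, we obtain constant-factor secondary spectrum
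  auctions with arbitrarily many channels, for example on unit disk
  graphs, when each device aggregates a bounded number of channels. A
  second mechanism achieves a factor of $O(\rho k)$ for $k$ channels on
  every conflict graph with inductive independence number $\rho$.
  Neither mechanism uses the ellipsoid method.
\end{abstract}

\section{Introduction}

In a secondary spectrum market, wireless devices bid for short-term
licenses on bundles of channels. Hoefer, Kesselheim, and
V\"ocking~\cite{HKV} model such a market as a combinatorial auction
with a conflict graph. For $k$ channels and a graph with inductive
independence number $\rho$, they approximate the social welfare within
$O(\rho\sqrt{k})$, and they turn their algorithm into a mechanism by
the technique of Lavi and Swamy~\cite{LS}. This technique has two
drawbacks. It relies on the ellipsoid method, and whether this can be
avoided is posed as an open problem in~\cite{HKV}. More fundamentally,
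it yields only \emph{truthfulness in expectation}. A bidder who is not
risk neutral, or who learns something about the random choices, may gain
by lying. One would prefer a \emph{universally truthful} mechanism, in
which reporting the true values is a dominant strategy for every outcome
of the random choices.

How much welfare does the stronger guarantee cost? We study this
question for bundles of bounded size. The restriction is natural for
spectrum, since a market may offer many channels while a device can
aggregate only a few of them. The core of the question is already
present when there is no conflict graph.

\begin{problem}[Combinatorial Auction with Small Bundles]
  \label{problem}
  There are $m$ items with $s \geq 1$ copies each, and a set $V$ of $n$
  bidders. Bidder $v$ has a public family $\T_v$ of non-empty bundles
  $T \subseteq [m]$ with $\lvert T \rvert \leq d$, for example all of
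  them, and a private value $b_{v,T} \in \NN = \{0, 1, \ldots\}$ for
  each $T \in \T_v$. We set $b_{v,\emptyset} = 0$. Find bundles
  $S(v) \in \T_v \cup \{\emptyset\}$ that use each item at most $s$
  times and maximize the social welfare $\sum_{v \in V} b_{v,S(v)}$.
\end{problem}

For $d = 1$ this is a matching problem, and the VCG mechanism runs in
polynomial time. For $d = 2$ it contains three-dimensional matching and
is {\sf APX}-hard~\cite{Kann}. Without incentives, or with truthfulness
in expectation, a factor of $O(d)$ is achievable. The universally
truthful mechanism of Krysta and V\"ocking~\cite{KV} achieves
$O(d^{1/s} \log(sm))$. As far as we know, no universally truthful
polynomial-time mechanism with a constant factor was available, even for
$d = 2$ and $s = 1$.

\subsection{Our contribution}

We show that the dependence on the size of the market can be removed.
Our main result (Theorem~\ref{thm:main}) is a universally truthful
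mechanism for Problem~\ref{problem} with approximation factor
\[
  O\left( d \cdot (11d)^{\max\{1,\, d/s\}} \right) \enspace.
\]
This is a constant for every fixed $d$, and it is $O(d^2)$ for
$s \geq d$. For small supply the factor is exponential in $d$, so the
bound of~\cite{KV} remains better when $d$ is large. The mechanism
visits the bidders in random order and offers item prices that depend
only on earlier bids. It is therefore also a truthful online mechanism
in the secretary model.

The prices are dual variables of an LP over the earlier bidders. Three
things can go wrong with such prices, and we handle each of them by a
random perturbation of the LP. First, far too many new bidders may
demand the same item. We add exponential noise to the capacities, which
bounds the expected demand for each item independently of $n$ and $m$.
Second, a bidder to whom the LP would assign a valuable bundle may prefer
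a cheap one. We scale each valuation by a random factor between $1$ and
$2$, which makes the two values comparable in expectation. Third, a
bidder whose favorite bundle is sold out turns to other items, and the
LP does not see this demand. We hide a random set of items from each
bidder, and we prove that the hidden items account for the effect of the
sold-out ones up to a constant factor.

For spectrum auctions with bundles of bounded size, the theorem gives
constant factors on growth-bounded conflict graphs and on line graphs,
for any number of channels. This includes disk graphs and the protocol
model when the ranges differ by a bounded factor. For general conflict
graphs we give a second universally truthful mechanism with factor
$O(\rho k)$ (Theorem~\ref{thm:graph}). If $k$ is bounded, this is a
constant in all binary interference models of~\cite{HKV}. Both
mechanisms solve only explicit LPs of polynomial size, so they avoid the
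ellipsoid method in these two regimes. Finally, we settle a question
left open in~\cite{HKV} for unrestricted bundles. There, the product
$\rho \sqrt{k}$ cannot be improved to $\rho + \sqrt{k}$, even without
incentive constraints. \\[0.2cm]
{\noindent \bf Outline.} Section~\ref{sec:main} contains the main
mechanism and its analysis. Section~\ref{sec:graph} treats general
conflict graphs and proves the hardness result.
Section~\ref{sec:applications} applies the main mechanism to
interference models, and Section~\ref{sec:open} lists open problems.

\subsection{Related Work}

Universally truthful mechanisms achieve a factor of $O(\sqrt{m})$ for
general valuations~\cite{DNS} and factors polynomial in $\log\log m$ for
subadditive valuations~\cite{AKS}. For bundles of size $d$, a factor of
$O(d)$ is possible if the bidders are single-minded, by a greedy rule in
the style of~\cite{LOS}, or if the valuations are drawn independently
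from known distributions~\cite{DFKL}. We make neither assumption.

The closest work is the mechanism of Krysta and V\"ocking~\cite{KV}. It
updates prices multiplicatively, and the logarithm in its guarantee
reflects the number of updates per item. We borrow the idea of serving
each bidder only with a small probability. In the random-order model
without incentives, Korula and P\'al~\cite{KP} obtain a factor of
$O(d^2)$, and Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV}
obtain $O(d)$. Reiffenh\"auser~\cite{R} gives a truthful $e$-competitive
mechanism for $d = 1$, using VCG prices of optimal matchings. As
in~\cite{KRTV,R}, we re-solve an optimization problem at each arrival
and analyze it by conditioning on the set of bidders seen so far.

Learning dual prices from a sample goes back to Devanur and
Hayes~\cite{DH} and Agrawal, Wang, and Ye~\cite{AWY}. Hsu et
al.~\cite{HMRRV} bound the over-demand at equilibrium prices and study
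how it generalizes to new buyers. These generalization bounds need a
supply that grows with the number of items. Absorbing one participant
by shifting a noise vector is a standard argument in online
learning~\cite{KalaiVempala} and in differential privacy~\cite{CMS}. Our
analysis of the random scaling uses the envelope formula familiar from
Myerson's work~\cite{Myerson}.

For spectrum auctions, Hoefer and Kesselheim give mechanisms that are
truthful in expectation for symmetric and for certain submodular
valuations~\cite{HK12}. They also give universally truthful mechanisms
for single-parameter bidders~\cite{HK13}. The latter cover the physical
model, which we do not, but lose a factor logarithmic in $n$.

\section{Auctions with Small Bundles}
\label{sec:main}

For a vector $y \in \RR^m$ we write $y(T) = \sum_{j \in T} y_j$, and
$\one_T$ is the incidence vector of $T$. Running times are polynomial in
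the length of the explicit list of bids, which has at most $n(m+1)^d$
entries. We use continuous random variables and comment on finite
precision at the end of the section.

\subsection{A perturbed LP relaxation}
\label{sec:lp}

A \emph{layer} is a random set that contains each item independently
with probability $1/(2d)$. The \emph{perturbation} of a bidder $v$
consists of the following independent random objects.
\begin{itemize}
\item A \emph{multiplier} $\lambda_v$, uniform in $[1,2]$.
\item For each item $j$ a \emph{surcharge} $\theta_{v,j}$, uniform in
  $(0, 1/(2d))$. Surcharges serve only to break ties.
\item A \emph{mask} $M_v$, which is the union of $L$ independent layers,
  where $\Pr{L = \ell} = 2^{-\ell-1}$ for $\ell \geq 0$.
\end{itemize}
The mask is empty with probability at least $1/2$. Since
$\Pr{L + 1 = \ell} \leq 2 \Pr{L = \ell}$, adding a further independent
layer $M'$ changes its distribution only moderately:
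\begin{equation}
  \label{eq:layer}
  \Pr{M_v \cup M' = Z} \leq 2 \, \Pr{M_v = Z}
  \qquad \text{for all $Z \subseteq [m]$} \enspace.
\end{equation}
A bundle $T \in \T_v$ is \emph{visible} if $T \cap M_v = \emptyset$. Its
perturbed value is $\tilde b_{v,T} = \lambda_v b_{v,T} - \theta_v(T)$.

The capacities are random as well. For each item $j$ we independently
let $c_j - s$ be exponentially distributed with mean $d$. For a set
$U \subseteq V$, let $\LP(U)$ denote the following program, and also its
optimal value. It has a variable for each $v \in U$ and each visible
$T \in \T_v$.
\begin{subequations}
  \label{eq:lp}
  \begin{align}
    \text{Max. } & \sum_{v \in U} \sum_{T} \tilde b_{v,T} \, x_{v,T} \\
    \text{s.\,t. } & \sum_{v \in U} \sum_{T \ni j} x_{v,T} \leq c_j
      && \text{for all $j \in [m]$} \\
    & \sum_{T} x_{v,T} \leq 1 && \text{for all $v \in U$} \\
    & x \geq 0
  \end{align}
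\end{subequations}
Our benchmark $b^\ast$ is the optimum of the unperturbed program, with
$U = V$, values $b_{v,T}$, capacities $s$, and no masks. It is at least
the optimal social welfare.

Let $u_v(y)$ be the maximum of $\tilde b_{v,T} - y(T)$ over the visible
bundles and the empty set. By LP duality,
\begin{equation}
  \label{eq:dual}
  \LP(U) = \min_{y \geq 0} \Big( c \cdot y + \sum_{v \in U} u_v(y) \Big)
  \enspace.
\end{equation}
Let $y^U$ be the lexicographically smallest minimizer. For $v \in U$ we
write $U - v$ for $U \setminus \{v\}$. The \emph{favorite} $F_v(U)$ is
the bundle, possibly empty, that attains $u_v(y^{U-v})$. Thus it is the
bundle that $v$ demands at prices computed without him. These prices are
independent of $\theta_v$. Hence, almost surely, no two of his bundles
(including the empty one) have the same utility, and the favorite is
unique.

The favorites of different bidders refer to different price vectors.
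The next two lemmas show that, in expectation, they nevertheless behave
like one good LP solution.

\begin{lemma}
  \label{lem:demand}
  For every $U \subseteq V$ and every item $j$, we have
  $\sum_{v \in U} \Pr{j \in F_v(U)} \leq e (s + d)$.
\end{lemma}

\begin{proof}
  Let $A_{v,T}(c)$ be the event that $\LP(U)$ with capacities $c$ has
  an optimal solution with $x_{v,T} = 1$.

  Suppose that $F_v(U) = T \neq \emptyset$ under capacities $c$, and let
  $y = y^{U-v}$. Extend an optimal solution of $\LP(U - v)$ by
  $x_{v,T} = 1$. The result is feasible for the bidders $U$ and the
  capacities $c + \one_T$. Its value is
  \[
    c \cdot y + \sum_{w \in U - v} u_w(y) + \tilde b_{v,T}
    = (c + \one_T) \cdot y + \sum_{w \in U} u_w(y) \enspace,
  \]
  so it is optimal by~\eqref{eq:dual}. Thus $A_{v,T}(c + \one_T)$ holds.
  The density $\varphi$ of $c$ satisfies
  $\varphi(c) = e^{\lvert T \rvert / d} \varphi(c + \one_T)
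  \leq e \cdot \varphi(c + \one_T)$ on its support. A change of
  variables therefore gives
  \begin{equation}
    \label{eq:shift}
    \Pr{F_v(U) = T} \leq \Pr{A_{v,T}(c + \one_T)}
    \leq e \cdot \Pr{A_{v,T}(c)} \enspace.
  \end{equation}

  For a solution $x$ of $\LP(U)$ let
  $z_{v,j} = \sum_{T \ni j} x_{v,T}$. With all other random choices
  fixed, $\LP(U)$ is a convex function of the surcharges, and $-z$ is a
  subgradient for every optimal $x$. A convex function is differentiable
  almost everywhere. So, almost surely, all optimal solutions have the
  same vector $z$. In this case $A_{v,T}(c)$ implies $z_v = \one_T$, and
  the number of pairs $(v,T)$ with $j \in T$ for which $A_{v,T}(c)$
  holds is at most $\sum_v z_{v,j} \leq c_j$. Summing~\eqref{eq:shift}
  over all pairs with $j \in T$ yields the bound
  $e \cdot \Ex{c_j} = e(s+d)$.
\end{proof}

\begin{lemma}
  \label{lem:value}
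  For every $U \subseteq V$, we have
  $\sum_{v \in U} \Ex{b_{v,F_v(U)}} \geq \frac14 \, \Ex{\LP(U)}$.
\end{lemma}

\begin{proof}
  Let $x$ be the lexicographically smallest optimal solution of
  $\LP(U)$, and put $h_v = \sum_T b_{v,T} x_{v,T}$. Since all
  multipliers are at most $2$, we have $\LP(U) \leq 2 \sum_v h_v$. It
  suffices to show $\Ex{h_v} \leq 2 \, \Ex{b_{v,F_v(U)}}$ for each $v$.

  Fix all random choices except $\lambda = \lambda_v$. This fixes
  $y = y^{U-v}$. Consider
  \[
    D(\lambda) = \LP(U) - \LP(U-v) \qquad \text{and} \qquad
    u(\lambda) = u_v(y) \enspace.
  \]
  Both are convex functions of $\lambda$. At each point, $h_v(\lambda)$
  is a subgradient of $D$, and the value $g(\lambda) = b_{v,F_v(U)}$ of
  the favorite is a subgradient of $u$. Adding a bidder cannot decrease
  the LP value, so $D \geq 0$. Inserting $y$ into~\eqref{eq:dual} shows
  $D \leq u$. Moreover, $u(1) \leq g(1)$ because prices and surcharges
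  are non-negative, and $g$ is non-decreasing. Altogether,
  \[
    \int_1^2 h_v(\lambda) \, \mathrm{d}\lambda = D(2) - D(1) \leq u(2)
    = u(1) + \int_1^2 g(\lambda) \, \mathrm{d}\lambda
    \leq 2 \int_1^2 g(\lambda) \, \mathrm{d}\lambda \enspace.
  \]
  Taking the expectation over the remaining choices completes the proof.
\end{proof}

\subsection{Sold-Out Items}

Lemma~\ref{lem:demand} bounds only the demand that comes from favorites.
In the auction, some items will be sold out, and a bidder buys the first
bundle in his order of preference that is still available. The following
lemma compares this choice to the one he would make if a random layer
were removed instead. Its proof uses the canonical decision tree of a
DNF formula, as known from the switching lemma.

\begin{lemma}
  \label{lem:tree}
  Consider an ordered list of bundles of size at most $d$. For
  $Z \subseteq [m]$, let $\first(Z)$ be the first bundle in the list
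  that is disjoint from $Z$, or $\emptyset$ if there is none. For every
  $R \subseteq [m]$ there is a family $\cP$ of subsets of
  $[m] \setminus R$ with the following properties.
  \begin{enumerate}
  \item[(a)] If $\first(Z) \cap R \neq \emptyset$, then
    $P \subseteq Z$ for some $P \in \cP$.
  \item[(b)] For a random layer $M'$, we have
    $\sum_{P \in \cP} (4d)^{-\lvert P \rvert}
    \leq 2 \, \Pr{\first(M') \cap R \neq \emptyset}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We describe a decision tree that finds the first bundle disjoint from
  $Z \setminus R$ by queries of the form ``is $j \in Z$?''. It scans the
  list and skips every bundle containing an item that is already known
  to be in $Z$. For any other bundle, it queries the items outside $R$
  that have not been queried before, in increasing order. At the first
  positive answer it moves on to the next bundle. If there is no
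  positive answer, it stops and outputs the current bundle.

  Call a leaf \emph{relevant} if its output $T$ intersects $R$. For such
  a leaf, let $P$ and $N$ be the sets of items with positive and
  negative answers. Let $\cP$ consist of the sets $P$ of all relevant
  leaves.

  To prove (a), suppose that $\first(Z)$ intersects $R$. On input $Z$
  the tree outputs some bundle $T$, and all bundles before $T$
  intersect $Z$. If $T$ were disjoint from $R$, it would be disjoint
  from $Z$ and hence equal to $\first(Z)$, a contradiction. So the leaf
  is relevant, and its set $P$ is contained in $Z$.

  To prove (b), consider for a relevant leaf the event that
  $P \subseteq M'$ and $(N \cup T) \cap M' = \emptyset$. Every bundle
  before $T$ that was not skipped contributes exactly one item to $P$.
  Hence $\lvert N \cup T \rvert \leq d (\lvert P \rvert + 1)$. The sets
  $P$ and $N \cup T$ are disjoint, and $(1 - 1/(2d))^d \geq 1/2$. So the
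  event has probability at least
  \[
    \left( \frac{1}{2d} \right)^{\lvert P \rvert}
    \left( 1 - \frac{1}{2d} \right)^{d (\lvert P \rvert + 1)}
    \geq \frac12 \, (4d)^{-\lvert P \rvert} \enspace.
  \]
  If it occurs, then $\first(M') = T$, and the tree reaches this leaf
  on input $M'$. In particular, the events of different leaves are
  disjoint. Summing their probabilities gives (b).
\end{proof}

\subsection{The Mechanism}

Algorithm~\ref{alg:main} uses the parameters
\[
  \mu = (4ed)^{1/\min\{s,d\}} \qquad \text{and} \qquad
  q = \frac{1}{8 e d \mu^d} \enspace.
\]
It only observes the first half of the bidders. Each later bidder
receives an offer with probability $q$. The LP behind the offer contains
all earlier bidders and ignores what has been sold. Sales affect the
offer only through the removal of sold-out items. A bidder without an
offer receives nothing and pays nothing.

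\begin{algorithm}[ht]
\DontPrintSemicolon
let $v_1, \ldots, v_n$ be a uniformly random order of $V$, and let
$U_t = \{v_1, \ldots, v_t\}$\;
\For{$t = \lfloor n/2 \rfloor + 1, \ldots, n$}{
  \If{an independent coin with success probability $q$ succeeds}{
    draw new capacities, and new perturbations for all bidders in
    $U_t$\;
    set $v := v_t$ and compute $y := y^{U_{t-1}}$\;
    offer $v$ each item $j \notin M_v$ that is not sold out, at price
    $(y_j + \theta_{v,j}) / \lambda_v$\;
    sell $v$ a bundle in $\T_v \cup \{\emptyset\}$ of offered items
    that maximizes value minus price\;
  }
}
\caption{Posted-price mechanism for auctions with small bundles}
\label{alg:main}
\end{algorithm}

\begin{theorem}
  \label{thm:main}
  Algorithm~\ref{alg:main} is universally truthful and runs in
  polynomial time. It returns a feasible allocation whose expected
  social welfare is at least
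  \[
    \frac{b^\ast}{1000 \, d \, (11d)^{\max\{1,\, d/s\}}} \enspace.
  \]
\end{theorem}

\begin{proof}
  Fix all random choices. The items and prices offered to a bidder
  depend only on the bids of earlier bidders, and he receives the
  offered bundle that is best according to his own bid. So truthful
  bidding is a dominant strategy. Payments and truthful utilities are
  non-negative. Sold-out items are never offered, so the allocation is
  feasible. All LPs involved have polynomial size.

  For the analysis, we draw the capacities and perturbations of step $t$
  even if the coin fails. The utility of $v = v_t$ for an offered bundle
  $T$ is $(\tilde b_{v,T} - y(T)) / \lambda_v$. Let his \emph{list}
  consist of the visible bundles for which this expression is positive,
  in decreasing order of utility. In the notation of
  Lemma~\ref{lem:tree}, his favorite is $F_v(U_t) = \first(\emptyset)$.
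  If the coin succeeds, he buys $\first(Z_{t-1})$, where $Z_{t-1}$ is
  the set of items that are sold out after step $t-1$.

  We repeatedly use the following consequence of the random order.
  Given $U_t = U$, the bidder $v_t$ is uniform in $U$. Given also
  $v_t = v$, the first $t-1$ steps have the same distribution as given
  only $U_{t-1} = U - v$, and they are independent of the coin, the
  capacities, and the perturbations of step $t$. In particular, they are
  independent of the list of $v$.

  For $R \subseteq [m]$, let $X_t(R)$ be the total number of copies of
  items in $R$ that are sold in the first $t$ steps. Define
  \[
    a = \frac{s+d}{2d} \qquad \text{and} \qquad
    C_t = \exp\Big( a \sum_{n/2 < i \leq t} \frac1i \Big) \enspace.
  \]
  The sum is at most $1$, and $a \leq s / \min\{s,d\}$. Therefore
  \begin{equation}
    \label{eq:constant}
    C_t \, \mu^{-s} \leq (4d)^{-s/\min\{s,d\}} \leq \frac{1}{4d}
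    \qquad \text{for all $t \leq n$} \enspace.
  \end{equation}

  \begin{lemma}
    \label{lem:moment}
    For all $t$, all $U \subseteq V$ with $\lvert U \rvert = t$, and all
    $R \subseteq [m]$, we have
    \[
      \Ex{\mu^{X_t(R)} \;\middle|\; U_t = U} \leq C_t^{\lvert R \rvert}
      \enspace.
    \]
  \end{lemma}

  \begin{proof}
    We use induction on $t$, simultaneously for all $U$ and $R$. For
    $t \leq n/2$ nothing has been sold and the claim holds. Let
    $t > n/2$. Condition on $U_t = U$, on $v_t = v$, and on the
    capacities and perturbations of step $t$, and write $\mathbf{E}'$
    for the conditional expectation. The list of $v$ is now fixed. Let
    $\cP$ be the family that Lemma~\ref{lem:tree} provides for this list
    and $R$.

    Step $t$ increases the number of copies sold from $R$ by at most
    $d$. By Lemma~\ref{lem:tree}(a), there is an increase only if the
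    coin succeeds and $P \subseteq Z_{t-1}$ for some $P \in \cP$. The
    latter means $X_{t-1}(P) = s \lvert P \rvert$, so its indicator is
    at most $\mu^{X_{t-1}(P) - s \lvert P \rvert}$. As $P$ and $R$ are
    disjoint, we obtain
    \begin{align*}
      \mathbf{E}' \left[ \mu^{X_t(R)} \right]
      & \leq \mathbf{E}' \left[ \mu^{X_{t-1}(R)} \right]
        + q \mu^d \sum_{P \in \cP} \mu^{-s \lvert P \rvert} \,
          \mathbf{E}' \left[ \mu^{X_{t-1}(R \cup P)} \right] \\
      & \leq C_{t-1}^{\lvert R \rvert} \Big( 1 + q \mu^d
          \sum_{P \in \cP} (C_{t-1} \mu^{-s})^{\lvert P \rvert} \Big) \\
      & \leq C_{t-1}^{\lvert R \rvert} \Big( 1 + 2 q \mu^d \,
          \mathbf{Pr}_{M'} \left[ \first(M') \cap R \neq \emptyset
          \right] \Big) \enspace.
    \end{align*}
    The second line is the induction hypothesis for $U - v$, applied to
    the sets $R$ and $R \cup P$. The third line
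    uses~\eqref{eq:constant} and Lemma~\ref{lem:tree}(b).

    Next we average over the capacities and perturbations of step $t$.
    The bundle $\first(M')$ is the favorite that $v$ would have with
    mask $M_v \cup M'$, because the prices do not depend on his mask.
    By~\eqref{eq:layer}, it intersects $R$ with probability at most
    $2 \sum_{j \in R} \Pr{j \in F_v(U)}$. Finally we average over
    $v \in U$ and apply Lemma~\ref{lem:demand}. This gives
    \[
      \Ex{\mu^{X_t(R)} \;\middle|\; U_t = U}
      \leq C_{t-1}^{\lvert R \rvert} \left( 1 +
        \frac{4 e q \mu^d (s+d) \lvert R \rvert}{t} \right)
      = C_{t-1}^{\lvert R \rvert} \left( 1 +
        \frac{a \lvert R \rvert}{t} \right)
      \leq C_t^{\lvert R \rvert} \enspace. \qedhere
    \]
  \end{proof}

  Now fix a step $t > n/2$. Apply Lemma~\ref{lem:moment} with
  $R = \{j\}$, the Markov inequality, and~\eqref{eq:constant}. Given
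  $U_{t-1}$, each item $j$ is sold out before step $t$ with probability
  at most $1/(4d)$. Given $U_t$ and $v_t$, the favorite of $v_t$ is
  independent of $Z_{t-1}$. So, whichever bundle the favorite is, it is
  available with probability at least $3/4$, and it is bought with
  probability at least $3q/4$. By Lemma~\ref{lem:value}, the expected
  value allocated in step $t$ is at least
  \begin{equation}
    \label{eq:step}
    \frac{3q}{4} \cdot \frac1t \cdot
    \Ex{\sum_{v \in U_t} b_{v,F_v(U_t)}}
    \geq \frac{3q}{16 t} \, \Ex{\LP(U_t)} \enspace.
  \end{equation}

  It remains to compare $\LP(U_t)$ to $b^\ast$. Take an optimal solution
  of the unperturbed program that uses only bundles of positive value.
  Restrict it to the bidders in $U_t$ with empty mask. The result is
  feasible for $\LP(U_t)$ because $c_j \geq s$. Each bidder is retained
  with probability at least $t/(2n)$. Values are integers and
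  $\theta_v(T) < 1/2$, so $\tilde b_{v,T} \geq b_{v,T}/2$ for all bundles
  used. Hence $\Ex{\LP(U_t)} \geq t b^\ast / (4n)$.

  There are at least $n/2$ steps with $t > n/2$. Summing~\eqref{eq:step}
  over them, the expected social welfare is at least
  \[
    \frac{3 q \, b^\ast}{128}
    = \frac{3 \, b^\ast}{1024 \, e d \, (4ed)^{\max\{1,\, d/s\}}}
    \geq \frac{b^\ast}{1000 \, d \, (11d)^{\max\{1,\, d/s\}}} \enspace.
    \qedhere
  \]
\end{proof}

Step $t$ uses only $n$ and the first $t$ bids. Thus the same guarantee
holds online for bidders arriving in random order.

Continuous random numbers are not essential. For fixed discrete choices,
the allocation is determined by the signs of at most exponentially many
affine forms in the capacities, multipliers, and surcharges. These forms
express feasibility and optimality of LP bases, and comparisons of prices
and of utilities. Their coefficients have polynomial bit length. If the
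random numbers are rounded to a sufficiently large polynomial number of
bits, the allocation therefore changes only with exponentially small
probability. The number of bits can be fixed in advance from the word
length of the bids, so truthfulness is unaffected. The same remark
applies to the next section.

\section{General Conflict Graphs}
\label{sec:graph}

We now turn to the model of~\cite{HKV}. There are $k$ channels and a
public conflict graph $G = (V,E)$. Bidder $v$ has a value
$b_{v,T} \in \NN$ for each $T \subseteq [k]$, with
$b_{v,\emptyset} = 0$. An allocation is feasible if the holders of each
channel are independent in $G$. We are given an ordering $\pi$ of $V$
and a number $\rho \geq 1$ with the following property. For every vertex
$z$, the set $\Gamma_\pi(z)$ of neighbors that precede $z$ contains at
most $\rho$ vertices of any independent set. The smallest $\rho$ for
which such an ordering exists is the \emph{inductive independence
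number}.

\subsection{A Mechanism for Few Channels}

The mechanism sells to an independent set of bidders, and each winner
may take any channels he likes. So bidder $v$ has the value
$w_v = \max_T b_{v,T}$ for winning. We draw independent surcharges
$\theta_v$ uniformly from $(0,1/2)$, once for the whole auction. For
$U \subseteq V$ we use the single-channel LP of~\cite{HKV}.
\begin{subequations}
  \label{eq:graphlp}
  \begin{align}
    \text{Max. } & \sum_{v \in U} (w_v - \theta_v) \, x_v \\
    \text{s.\,t. } & \sum_{u \in U \cap \Gamma_\pi(z)} x_u \leq \rho
      && \text{for all $z \in V$} \label{eq:graphlp:load} \\
    & 0 \leq x_v \leq 1 && \text{for all $v \in U$}
  \end{align}
\end{subequations}
Note that there is a constraint for every vertex, also for those outside
$U$. Almost surely the optimum $x(U)$ is unique for all $U$. We set
$x_v(U) = 0$ for $v \notin U$.

For $v \notin U$ and $\xi \in [0,1]$, consider the LP for
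$U \cup \{v\}$ with $x_v$ fixed to $\xi$. Let $f_{v,U}(\xi)$ be the
largest possible contribution of the bidders in $U$ to the objective.
This function is concave, non-increasing, and piecewise linear. It does
not depend on the bid of $v$, and its slope at a given point can be read
off an optimal dual solution. Since $x_v(U \cup \{v\})$ is the unique
maximizer of $(w_v - \theta_v) \xi + f_{v,U}(\xi)$, a uniformly random
$\xi \in [0,1]$ satisfies
\begin{equation}
  \label{eq:accept}
  \Pr{w_v > \theta_v - f'_{v,U}(\xi)} = x_v(U \cup \{v\}) \enspace.
\end{equation}

Algorithm~\ref{alg:graph} serves the bidders in the order $\pi$. Each
bidder gets his own sample. This keeps the expected number of
competitors small even when we condition on the sample that determines
his price.

\begin{algorithm}[ht]
\DontPrintSemicolon
put each bidder into the \emph{pool} with probability $1/2$; the others
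are \emph{customers}\;
\For{each customer $v$ in the order $\pi$}{
  let $Q_v$ contain each member of the pool with probability $1/2$\;
  draw $\xi$ uniformly from $[0,1]$ and set
  $p_v := \theta_v - f'_{v,Q_v}(\xi)$\;
  \emph{invite} $v$ with probability $1/(12\rho)$\;
  \If{$v$ is invited, $w_v > p_v$, and no bidder in $\Gamma_\pi(v)$ has
  won}{
    $v$ wins, receives a bundle of value $w_v$, and pays $p_v$\;
  }
}
\caption{Posted-price mechanism for general conflict graphs. All coins
are independent.}
\label{alg:graph}
\end{algorithm}

\begin{theorem}
  \label{thm:graph}
  Algorithm~\ref{alg:graph} is universally truthful and runs in
  polynomial time. It returns a feasible allocation whose expected
  social welfare is at least a $1/(96 \rho k)$ fraction of the optimum.
\end{theorem}

\begin{proof}
  The winners are independent in $G$. Each bidder faces at most one
  take-it-or-leave-it offer, which does not depend on his bid. This
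  shows feasibility and truthfulness. One LP is solved per customer.

  Fix the surcharges. Call a customer $u$ \emph{ready} if he is invited
  and $w_u > p_u$. A ready customer $v$ wins if nobody in
  $\Gamma_\pi(v)$ is ready. Condition on $v$ being a customer and on the
  set $Q_v$. The other bidders are still in the pool independently, with
  probability $1$ for the members of $Q_v$ and $1/3$ for the rest. Let
  $Q \subseteq V - v$ contain the former with probability $1/2$ and the
  latter with probability $1/6$, independently. If $u \neq v$ is a
  customer, then $Q_u$ is distributed as $Q \setminus \{u\}$.
  By~\eqref{eq:accept}, the conditional probability that $u$ is ready is
  at most
  \[
    \frac{1}{12\rho} \, \Ex{x_u(Q \cup \{u\})}
    = \frac{1}{12\rho} \cdot \frac{\Ex{x_u(Q)}}{\Pr{u \in Q}}
    \leq \frac{\Ex{x_u(Q)}}{2\rho} \enspace.
  \]
  By~\eqref{eq:graphlp:load}, these bounds add up to at most $1/2$ over
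  $u \in \Gamma_\pi(v)$. Under our conditioning, whether $v$ is ready is
  independent of whether the others are.

  Let $Q^0$ contain every bidder independently with probability $1/4$.
  Given only that $v$ is a customer, $Q_v$ is distributed as
  $Q^0 \setminus \{v\}$. Therefore
  \[
    \Pr{\text{$v$ wins}} \geq \frac12 \cdot \frac{1}{12\rho} \cdot
    \frac12 \cdot \Ex{x_v(Q^0 \cup \{v\})}
    = \frac{\Ex{x_v(Q^0)}}{12\rho} \enspace.
  \]
  So the expected welfare is at least $1/(12\rho)$ times the expected
  optimum of~\eqref{eq:graphlp} for $U = Q^0$.

  Let $W$ be the set of bidders who obtain positive value in an optimal
  allocation. It is covered by $k$ independent sets. Hence setting
  $x_v = 1/k$ on $W \cap Q^0$ and $x_v = 0$ elsewhere is feasible. For
  $v \in W$ we have $w_v - \theta_v \geq w_v/2$. The expected value of
  this solution is thus at least a $1/(8k)$ fraction of the optimal
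  welfare.
\end{proof}

\subsection{Hardness Results}

Some dependence on the bundle size is unavoidable. For $s = 1$,
Problem~\ref{problem} contains $d$-set packing, which is {\sf NP}-hard
to approximate within $\Omega(d / \log d)$~\cite{HSS}. For unrestricted
bundles, the factor $O(\rho \sqrt{k})$ is shown in~\cite{HKV} to be
nearly optimal in each parameter separately, which leaves open whether
$O(\rho + \sqrt{k})$ is possible. We show that it is not.

\begin{theorem}
  For every $\varepsilon \in (0,1)$, there is no polynomial-time
  $(\rho \sqrt{k})^{1-\varepsilon}$-approximation algorithm for
  combinatorial auctions with conflict graph unless
  ${\sf NP} \subseteq {\sf BPP}$. This holds even for single-minded
  bidders.
\end{theorem}

\begin{proof}
  For every $\delta > 0$, it is {\sf NP}-hard to approximate the
  independence number $\alpha(H)$ of an $N$-vertex graph $H$ within
  $N^{1-\delta}$~\cite{Zuckerman}. Given $H$, we create a bidder for
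  every pair $(g,h)$ of its vertices. Distinct bidders $(g,h)$ and
  $(g',h')$ are in conflict if $g = g'$ or $\{g,g'\} \in E(H)$. The
  conflict graph is covered by $N$ cliques, so $\rho \leq N$ for every
  ordering.

  Bidder $(g,h)$ has value $1$ if he receives all channels of a set
  $T_{g,h}$, and $0$ otherwise. There are
  $k = \lceil 5 N^2 \ln N \rceil$ channels. For each channel and each
  $g$, we independently draw a uniformly random pair $(h,h')$ of
  vertices. We put the channel into $T_{g,h}$, and also into $T_{g,h'}$
  if $\{h,h'\} \in E(H)$.

  If $h \neq h'$ are non-adjacent, then $T_{g,h}$ and $T_{g,h'}$ are
  disjoint. Any other two sets share each channel with probability at
  least $1/N^2$. By a union bound, all these other pairs intersect with
  probability at least $1 - 1/N$. In this case, a set of bidders can be
  served if and only if its first coordinates are independent in $H$
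  and, for each $g$, the second coordinates occurring with $g$ are
  independent in $H$. So the optimal welfare is $\alpha(H)^2$.

  For large $N$ we have
  $(\rho\sqrt{k})^{1-\varepsilon} \leq N^{2-\varepsilon}$. The square
  root of the welfare found by the algorithm would thus approximate
  $\alpha(H)$ within $N^{1-\varepsilon/2}$.
\end{proof}

\section{Applications}
\label{sec:applications}

For a bounded number of channels, Theorem~\ref{thm:graph} gives a
constant factor whenever $\rho = O(1)$. By~\cite{HKV} this covers disk
graphs, the protocol model, and distance-2 coloring and matching in disk
graphs. In this section the number of channels is arbitrary, and we
assume instead that each bidder can be allocated at most $d$ of them. To
apply Theorem~\ref{thm:main}, we describe the conflicts by items.

\begin{definition}
  A \emph{$(\kappa,\sigma)$-cover} of $G$ is a family of vertex sets,
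  called \emph{cells}, with three properties. Every edge lies within a
  cell. Every vertex lies in at least one and at most $\kappa$ cells.
  Every cell contains at most $\sigma$ vertices of any independent set.
\end{definition}

\begin{corollary}
  \label{cor:cover}
  Given a $(\kappa,\sigma)$-cover of the conflict graph, there is a
  universally truthful polynomial-time mechanism with approximation
  factor $O(\sigma \cdot (11 \kappa d)^{\kappa d + 1})$ for bundles of
  at most $d$ channels.
\end{corollary}

\begin{proof}
  Create one item with $s = 1$ for each pair of a cell and a channel.
  For bidder $v$, a set $T$ of channels corresponds to the bundle of all
  pairs $(K,j)$ with $v \in K$ and $j \in T$. It has at most $\kappa d$
  items. Adjacent bidders share a cell, so disjoint bundles yield a
  feasible channel allocation. Conversely, a feasible channel allocation
  uses every item at most $\sigma$ times. Scaling it by $1/\sigma$ shows
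  that $b^\ast$ is at least a $1/\sigma$ fraction of the optimal
  welfare. Now apply Theorem~\ref{thm:main}.
\end{proof}

The proof allows a different cover for each channel. So the corollary
also holds for asymmetric channels, where each channel has its own
conflict graph.

\begin{proposition}
  \label{prop:growth}
  Suppose that every ball of radius $2$ in $G$ contains at most $\gamma$
  vertices of any independent set. Then a $(\gamma,\gamma)$-cover can be
  computed in polynomial time.
\end{proposition}

\begin{proof}
  Take the balls of radius $2$ around the vertices of a maximal
  independent set $I$. Every vertex is within distance $1$ of $I$, so
  every vertex and every edge lies within a cell. A vertex is within
  distance $2$ of at most $\gamma$ members of $I$.
\end{proof}

\subsection{Transmitter Scenarios}

Let the bidders be transmitters whose ranges are disks with radii in
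$[1,\Lambda]$, where intersecting disks are in conflict. The centers in
a ball of radius $2$ of the graph lie within Euclidean distance
$4\Lambda$ of one point. Unit disks around independent centers are
disjoint. Comparing areas gives $\gamma \leq (4\Lambda + 1)^2$. Hence
Corollary~\ref{cor:cover} yields a constant factor for fixed $\Lambda$
and $d$, and in particular for unit disk graphs.

\subsection{Link-Based Scenarios}

In the protocol model with parameter $\Delta > 0$, the bidders are links
in the plane. A link of length $\ell$ is in conflict with every other
link whose sender is closer than $(1+\Delta)\ell$ to its receiver.
Assume that all lengths lie in $[1,\Lambda]$. The receivers of
conflicting links are then within distance $(2+\Delta)\Lambda$. The
receivers of non-conflicting links of lengths $\ell \geq \ell'$ are at
distance at least $(1+\Delta)\ell - \ell' \geq \Delta$. The same area
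argument gives $\gamma \leq (1 + 4(2+\Delta)\Lambda/\Delta)^2$, so the
factor is again independent of $n$ and $k$.

Under primary interference, two links are in conflict if they share a
network node. The sets of links incident to the nodes form a
$(2,1)$-cover. Here we obtain a constant factor for fixed $d$ in every
network, without any geometric assumption.

\section{Open Problems}
\label{sec:open}

We have shown that, for bundles of bounded size, universal truthfulness
costs only a constant factor. The main open question is whether this
factor can be made polynomial in $d$ for unit supply, or even $O(d)$ as
for truthfulness in expectation. The exponential term in our analysis
arises because one sale can exhaust $d$ items at once, whereas a layer
contains $d$ given items only with probability $(2d)^{-d}$.

Our two mechanisms bound either the bundle size or the number of
channels. We do not know whether a factor depending only on $\rho$ and
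$d$ is possible on all conflict graphs. Such a mechanism cannot work
online, since random-order algorithms lose a nearly logarithmic factor
already on weighted interval graphs~\cite{GHKSV}. It also remains open
whether the bound $O(\rho\sqrt{k})$ for unrestricted bundles can be
matched by a universally truthful mechanism.

\end{document}
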